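\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A short proof of existence for stochastic evolution inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\em}{\end{remark}}
\newcommand\pf[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand\fin{\hfill$\square$\medskip\par}
\newcommand\titre[1]{{\bf(#1)}}

\newcommand\HH{\mathbb H}
\newcommand\UU{\mathbb U}
\newcommand\LL{\mathbb L}
\newcommand\VV{\mathbb V}
\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\Kc{\mathfrak K_c}
\newcommand\E{\mathop{\mathbf E}\nolimits}
\newcommand\pr{\mathrm P}
\newcommand\Hausd{\mathop{\mathrm{Hausd}}\nolimits}
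\newcommand\norm[1]{\left\Vert#1\right\Vert}

\begin{document}
\maketitle

\begin{abstract}
Jakubowski, Kamenski\u{\i} and Raynaud de Fitte showed that the inclusion
$$dX_t\in AX_t\,dt+F(t,X_t)\,dt+G(t,X_t)\,dW_t$$
in a Hilbert space has a weak mild solution when $A$ generates a
$C_0$-semigroup and the compact convex valued coefficients $F$, $G$ have
linear growth and satisfy a Kamke type condition. We give a short proof of
their theorem which uses no tightness argument and no enlargement of the
probability space. The solution is the limit of a Cauchy sequence of Euler
approximations, each of which selects its coefficients as close as possible
to those of the previous one. In particular, the solution is strong.
\end{abstract}

\section{Introduction}

Peano's theorem fails in infinite dimensional Banach spaces
\cite{dieudonne,godunov}, so an existence theorem for $x'=f(t,x)$ must ask
more of $f$ than continuity. A classical requirement, going back to Osgood
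and Kamke, is
\begin{equation}\label{eq:kamke}
\norm{f(t,x)-f(t,y)}\le L(t,\norm{x-y}),
\end{equation}
where the inequality $z(t)\le\int_0^tL(s,z(s))\,ds$ forces $z=0$. For
differential inclusions, the left hand side of \eqref{eq:kamke} becomes a
Hausdorff distance. The Lipschitz case is the subject of Filippov's theorem
\cite{filippov67}; for Kamke type conditions, see Pli\'s \cite{plis} and, in
Banach spaces, the book of Tolstonogov \cite{tolstonogov}.

Stochastic equations under conditions like \eqref{eq:kamke} were solved by
successive approximations by Yamada \cite{yamada} and Taniguchi
\cite{taniguchi}, and in the semilinear Hilbert space setting by Barbu and
Boc\c{s}an \cite{barbu,barbubocsan}. For the stochastic inclusion
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
dX_t\in AX_t\,dt+F(t,X_t)\,dt+G(t,X_t)\,dW_t,\\
X_0=\xi,
\end{array}\right.
\end{equation}
Da Prato and Frankowska \cite{dpf} obtained solutions on the given
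probability space when $F$ and $G$ are Lipschitz. Other approaches rely on a
compact semigroup or on continuity for weak topologies; see \cite{abc} and
its references.

Jakubowski, Kamenski\u{\i} and Raynaud de Fitte \cite{jkr} treated
\eqref{eq:main} for an arbitrary $C_0$-semigroup under a Kamke type
condition. They prove that a Tonelli scheme is tight, by means of a measure
of noncompactness and a tightness lemma for stochastic convolutions. They
then identify a limiting Young measure as a weak solution. They obtain strong
solutions in two cases: single valued coefficients, and finite dimensional
spaces, where the Steiner point is a Lipschitz selection.

The purpose of this note is to prove their theorem by an elementary argument,
which gives a strong solution in all cases. Take an Euler approximation of
\eqref{eq:main} with $N$ steps. Build a finer one by choosing, at each time,
the admissible drift and diffusion coefficients which are nearest to those of
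the first. The Kamke condition shows that the two approximations are close
when $N$ is large, however fine the second grid is. It provides no rate, but
we need none: we repeat the refinement along grids chosen so fine that the
successive distances are summable.

The idea comes from the deterministic theory. Nearest point selection is
Filippov's device \cite{filippov67}, used for stochastic inclusions in
\cite{dpf}. Euler polygons on rapidly refined grids, each modelled on the
preceding one, occur in Filippov \cite{filippov71} and in the work of Donchev
and Farkhi \cite{donchevfarkhi} on one-sided Lipschitz inclusions. Our
contribution is to carry out this construction in a space of predictable
processes, where it replaces the whole compactness argument of \cite{jkr}. We
know of no earlier proof of strong existence under the hypotheses below. The
only result of stochastic analysis that we need is the standard maximal
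inequality \eqref{eq:conv} for stochastic convolutions, which is also used in
\cite{jkr}.

\section{Formulation of the problem, statement of the result}

\subsection*{Notations}

We fix $T>0$, $p>2$, and a stochastic basis
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\pr)$ with the usual conditions and with
predictable $\sigma$-algebra $\cP$. The spaces $\HH$ and $\UU$ are separable
Hilbert spaces, $\LL$ is the space of Hilbert--Schmidt operators from $\UU$
to $\HH$, and $W$ is an $(\cF_t)$-Brownian motion on $\UU$, which may be
cylindrical. Drift and diffusion coefficients will be handled together, as
elements of the Hilbert space $\VV=\HH\times\LL$.

\subsection*{Spaces of processes}

Let $\mathcal N^p_c$ be the space of continuous adapted $\HH$-valued
processes $X$ with $\E\sup_{t\le T}\norm{X(t)}^p<\infty$. Let
$$\cU=\mathrm L^p(\Omega\times[0,T],\cP,\pr\otimes dt;\VV)$$
be the Banach space of $p$-integrable predictable $\VV$-valued processes.

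\subsection*{Spaces of compact convex subsets}

The nonempty compact convex subsets of a separable Hilbert space $E$ form a
separable metric space $\Kc(E)$ for the Hausdorff distance $\Hausd$. For
$v\in E$ and $B\in\Kc(E)$, let $\pi(v,B)$ be the point of $B$ nearest to $v$.
The map $\pi$ is continuous. Indeed, if $(v_n,B_n)\to(v,B)$, the points
$\pi(v_n,B_n)$ approach the compact set $B$, and each of their cluster points
is a point of $B$ at distance $d(v,B)$ from $v$.

\subsection*{Hypotheses}

\begin{list}{}{\leftmargin 4em\labelwidth 3.5em}
\item[(HS)] The operator $A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on
$\HH$.

\item[(HFG)] The maps $F:\Omega\times[0,T]\times\HH\to\Kc(\HH)$ and
$G:\Omega\times[0,T]\times\HH\to\Kc(\LL)$ are measurable for the product of
$\cP$ and the Borel $\sigma$-algebra of $\HH$. We omit the variable $\omega$.
For $\Phi=F$ and $\Phi=G$, and for all $\omega,t,x,y$,
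\begin{enumerate}[$(i)$]
\item $\Hausd(\{0\},\Phi(t,x))\le C_{\rm growth}(1+\norm x)$,
\item $\Hausd(\Phi(t,x),\Phi(t,y))^p\le L(t,\norm{x-y}^p)$.
\end{enumerate}
Here $C_{\rm growth}$ is a constant, and
$L:[0,T]\times[0,\infty[\,\to[0,\infty]$ is a continuous map such that
\begin{enumerate}[$(a)$]
\item each $L(t,\cdot)$ is nondecreasing,
\item for each $K>0$, the only continuous $z:[0,T]\to[0,\infty[$ with
$$z(t)\le K\int_0^tL(s,z(s))\,ds\qquad(0\le t\le T)$$
is $z=0$.
\end{enumerate}

\item[(HI)] $\xi\in\mathrm L^p(\Omega,\cF_0,\pr;\HH)$.
\end{list}

These hypotheses are implied by those of \cite{jkr}. There, $F$ and $G$ are
deterministic, $(b)$ is required of all measurable $z$, and $L(t,\cdot)$ is
also taken to be convex. We assume neither convexity nor concavity. Thus the
usual non-Lipschitz examples, which are concave, such as $L(t,r)=r\log(1/r)$
for small $r$, are covered as well.

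By $(a)$, the function $z(t)=\int_0^t\min(1,L(s,0))\,ds$ satisfies the
inequality in $(b)$ with $K=1$. Hence it vanishes, and by continuity
\begin{equation}\label{eq:L0}
L(t,0)=0\qquad(0\le t\le T).
\end{equation}

We shall use the following result of Da Prato and Zabczyk
\cite[Proposition 7.3]{dpz}. Under (HS), there is a constant $C_{\rm Conv}$
such that, for each predictable $g\in\mathrm L^p(\Omega\times[0,T];\LL)$, the
stochastic convolution of $g$ has a continuous version, and
\begin{equation}\label{eq:conv}
\E\sup_{s\le t}\norm{\int_0^sS(s-r)g(r)\,dW_r}^p
\le C_{\rm Conv}\int_0^t\E\norm{g(s)}^p\,ds\qquad(0\le t\le T).
\end{equation}

\subsection*{Weak and strong mild solutions}

For $u=(f,g)\in\cU$, define the continuous adapted process
$$X^u(t)=S(t)\xi+\int_0^tS(t-s)f(s)\,ds+\int_0^tS(t-s)g(s)\,dW_s.$$
By H\"older's inequality and \eqref{eq:conv}, $X^u\in\mathcal N^p_c$, and
there is a constant $C_0$ such that, for all $u,v\in\cU$ and $t\in[0,T]$,
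\begin{equation}\label{eq:lip}
\E\sup_{s\le t}\norm{X^u(s)-X^v(s)}^p\le C_0\int_0^t\E\norm{u(s)-v(s)}^p\,ds.
\end{equation}
Set $\Gamma(t,x)=F(t,x)\times G(t,x)\in\Kc(\VV)$. A {\em strong mild
solution} of \eqref{eq:main} is a process $X=X^u$, with $u\in\cU$, such that
$u(t)\in\Gamma(t,X(t))$ a.s.\ for every $t$.

A {\em weak mild solution}, in the sense of \cite{jkr} and of Jacod and
M\'emin \cite{jacodmemin}, is such a process defined on an extension
$(\Omega\times\Omega',\cF\otimes\cF',(\cF_t\otimes\cF'_t),\mu)$ of the basis,
where $\mu$ has first marginal $\pr$ and $W$ is still a Brownian motion.

\subsection*{Main result and corollary}

\begin{theo}\label{theo:main}\titre{Strong existence}
If {\rm(HS)}, {\rm(HFG)} and {\rm(HI)} hold, then \eqref{eq:main} has a
strong mild solution.
\end{theo}

Taking for $\Omega'$ a single point, we recover the main theorem of
\cite{jkr}.

\begin{cor}\label{cor:weak}\titre{Weak existence \cite[Theorem 2.1]{jkr}}
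Under the same hypotheses, \eqref{eq:main} has a weak mild solution.
\end{cor}

The single valued and finite dimensional results
\cite[Propositions 2.2 and 2.3]{jkr} are also special cases of Theorem
\ref{theo:main}.

\section{Preliminary results}

From now on, (HS), (HFG) and (HI) are in force. The map $\Gamma$ is
measurable and satisfies
\begin{align}
\Hausd(\{0\},\Gamma(t,x))&\le 2C_{\rm growth}(1+\norm x),\label{eq:growth}\\
\Hausd(\Gamma(t,x),\Gamma(t,y))&\le 2L(t,\norm{x-y}^p)^{1/p}.\label{eq:modulus}
\end{align}

\subsection*{Two consequences of the Kamke condition}

The first lemma takes the place of Jensen's inequality. It rests on the
familiar subadditivity of moduli of continuity.

\begin{lem}\label{lem:mean}\titre{Passing to expectations}
Let $t\in[0,T]$ and $r>0$. If $Y,Y'$ are $\HH$-valued random variables with
$\E\norm{Y-Y'}^p\le r$, then
$$\E\Hausd(\Gamma(t,Y),\Gamma(t,Y'))^p\le 4^pL(t,r).$$
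\end{lem}
\pf{Proof}
A segment $[y,y']$ of $\HH$ can be cut into at most $1+r^{-1/p}\norm{y-y'}$
pieces of length at most $r^{1/p}$. Applying \eqref{eq:modulus} and $(a)$ to
each piece, we get
$$\Hausd(\Gamma(t,Y),\Gamma(t,Y'))
\le 2L(t,r)^{1/p}\bigl(1+r^{-1/p}\norm{Y-Y'}\bigr).$$
The last factor has norm at most $2$ in $\mathrm L^p(\Omega)$.
\fin

The second lemma is the usual upper limit argument from the theory of
successive approximations.

\begin{lem}\label{lem:stab}\titre{Stability of the zero solution}
Given $K>0$ and $\eta>0$, there is $\epsilon>0$ such that every measurable
$\varphi:[0,T]\to[0,K]$ with
\begin{equation}\label{eq:phi}
\varphi(t)\le KL\Bigl(t,\epsilon+K\int_0^t\varphi(s)\,ds\Bigr)
\qquad(0\le t\le T)
\end{equation}
satisfies $\int_0^T\varphi(s)\,ds\le\eta$.
\end{lem}
\pf{Proof}
Otherwise, for each $n$ there is $\varphi_n:[0,T]\to[0,K]$ which satisfies
\eqref{eq:phi} with $\epsilon=1/n$ and has integral greater than $\eta$. Put
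$\varphi=\limsup_n\varphi_n$ and $z(t)=K\int_0^t\varphi(s)\,ds$. Fatou's
lemma, applied to $K-\varphi_n$, gives
$$\limsup_nK\int_0^t\varphi_n(s)\,ds\le z(t)\qquad(0\le t\le T).$$
In particular $z(T)\ge K\eta>0$. Since $L(t,\cdot)$ is continuous and
nondecreasing, we also get $\varphi(t)\le KL(t,z(t))$. Thus
$z(t)\le K^2\int_0^tL(s,z(s))\,ds$ for all $t$, which contradicts $(b)$.
\fin

\subsection*{The Euler scheme}

Let $N\ge1$ and $t_j=jT/N$. For $u\in\cU$, set $Y^u_N(0)=\xi$ and
$$Y_N^u(t)=S(t-t_j)X^u(t_j)\qquad(t_j<t\le t_{j+1}).$$
This process is adapted and left continuous, hence predictable. For
$t\in\,]t_j,t_{j+1}]$, the semigroup law gives $Y^u_N(t)=X^w(t)$ a.s., where
$w=u\mathbf 1_{[0,t_j]}$. Comparing $w$ with $0$ and with $u$ in
\eqref{eq:lip}, we obtain, for these $t$,
\begin{align}
\E\norm{Y_N^u(t)-S(t)\xi}^p&\le C_0\int_0^{t_j}\E\norm{u(s)}^p\,ds,
\label{eq:Y1}\\
\E\norm{Y_N^u(t)-X^u(t)}^p&\le C_0\int_{t_j}^{t}\E\norm{u(s)}^p\,ds.
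\label{eq:Y2}
\end{align}

\begin{lem}\label{lem:euler}\titre{Euler scheme guided by a given process}
There is a constant $C$ with the following property. For each $N\ge1$ and
each predictable $\VV$-valued process $v$, there is $u\in\cU$ such that, for
all $t\in[0,T]$,
\begin{gather}
u(t)=\pi\bigl(v(t),\Gamma(t,Y^u_N(t))\bigr),\label{eq:scheme}\\
\E\norm{u(t)}^p\le C,\qquad \E\norm{Y_N^u(t)-X^u(t)}^p\le C/N.
\label{eq:bounds}
\end{gather}
\end{lem}
\pf{Proof}
Formula \eqref{eq:scheme} defines $u(0)$. Suppose that $u$ is defined,
predictable and $p$-integrable on $[0,t_j]$. This determines $X^u(t_j)$, and
therefore $Y^u_N$ on $]t_j,t_{j+1}]$. So \eqref{eq:scheme} defines $u$ on
$]t_j,t_{j+1}]$, and $u$ is predictable there because $\pi$ is continuous. By
\eqref{eq:growth} and \eqref{eq:Y1}, on this interval
$$\E\norm{u(t)}^p\le C_1\Bigl(1+\int_0^{t_j}\E\norm{u(s)}^p\,ds\Bigr),$$
where $C_1$ does not depend on $j$, $N$ or $v$, and is chosen so that also
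$\E\norm{u(0)}^p\le C_1$. Hence the induction continues up to $T$. Gronwall's
lemma now yields $\E\norm{u(t)}^p\le C_1e^{C_1T}$ for all $t$. The second
bound in \eqref{eq:bounds} follows from this one and \eqref{eq:Y2}.
\fin

\section{Proof of the main result}

\pf{Proof of Theorem \ref{theo:main}}
Set $K=4^p\max(1,C_0,C)$. For $n\ge1$, let $\epsilon_n$ be given by Lemma
\ref{lem:stab} for this $K$ and $\eta=2^{-np}$. Choose integers
$1\le N_1<N_2<\cdots$ with $K/N_n\le\epsilon_n$. Starting from $u_0=0$, let
$u_n$ be the process given by Lemma \ref{lem:euler} for $N=N_n$ and
$v=u_{n-1}$. Write $X_n=X^{u_n}$ and $Y_n=Y^{u_n}_{N_n}$.

\medskip
{\em First step: $(u_n)$ is a Cauchy sequence in $\cU$.}

Fix $n\ge1$ and put $\varphi(t)=\E\norm{u_{n+1}(t)-u_n(t)}^p$. By
\eqref{eq:bounds}, $\varphi\le 2^pC\le K$. We split $Y_{n+1}-Y_n$ as
$(Y_{n+1}-X_{n+1})+(X_{n+1}-X_n)+(X_n-Y_n)$. Then \eqref{eq:lip} and
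\eqref{eq:bounds} give
$$\E\norm{Y_{n+1}(t)-Y_n(t)}^p
\le3^{p-1}\Bigl(\frac{2C}{N_n}+C_0\int_0^t\varphi(s)\,ds\Bigr)
\le\epsilon_n+K\int_0^t\varphi(s)\,ds.$$
Now $u_n(t)$ lies in $\Gamma(t,Y_n(t))$, and $u_{n+1}(t)$ is the point of
$\Gamma(t,Y_{n+1}(t))$ nearest to it. Therefore
\begin{equation}\label{eq:near}
\norm{u_{n+1}(t)-u_n(t)}
\le\Hausd\bigl(\Gamma(t,Y_{n+1}(t)),\Gamma(t,Y_n(t))\bigr).
\end{equation}
By Lemma \ref{lem:mean}, $\varphi$ satisfies \eqref{eq:phi} with
$\epsilon=\epsilon_n$. Hence $\int_0^T\varphi(s)\,ds\le2^{-np}$, that is,
$$\norm{u_{n+1}-u_n}_{\cU}\le2^{-n}.$$

\medskip
{\em Second step: the limit is a solution.}

Let $u$ be the limit of $(u_n)$ in $\cU$, and let $X=X^u$. By \eqref{eq:lip}
and \eqref{eq:bounds}, $Y_n\to X$ in $\mathrm L^p(\Omega\times[0,T];\HH)$.
Along a subsequence, $u_n\to u$ and $Y_n\to X$ almost everywhere on
$\Omega\times[0,T]$. Since $u_n(t)\in\Gamma(t,Y_n(t))$, it follows from
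\eqref{eq:modulus} and \eqref{eq:L0} that, along this subsequence,
$$d\bigl(u(t),\Gamma(t,X(t))\bigr)
\le\norm{u(t)-u_n(t)}+2L\bigl(t,\norm{Y_n(t)-X(t)}^p\bigr)^{1/p}
\longrightarrow0$$
almost everywhere. So the predictable process $\pi(u(t),\Gamma(t,X(t)))$
represents the same element of $\cU$ as $u$. With this representative,
$X=X^u$ and $u(t)\in\Gamma(t,X(t))$ for every $(\omega,t)$. Thus $X$ is a
strong mild solution of \eqref{eq:main}.
\fin

\begin{rem}
Compactness and convexity of the values served only to provide the map $\pi$,
and both can be dropped. Let $F$ and $G$ have nonempty closed values and
satisfy $(i)$ and $(ii)$, and take measurability to mean that
$d(w,\Gamma(\cdot))$ is measurable for each $w\in\VV$. The Hausdorff
distances above remain measurable, because
$\Hausd(B,B')=\sup_w|d(w,B)-d(w,B')|$ with $w$ ranging over a countable dense
set. If $Y$ is predictable, Castaing's representation theorem
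\cite[Chapter III]{cv} gives predictable processes $\sigma_1,\sigma_2,\dots$
whose values form a dense subset of $\Gamma(t,Y(t))$ at every $(\omega,t)$.
Replace $\pi(v(t),\Gamma(t,Y(t)))$ by $v(t)$ if $v(t)\in\Gamma(t,Y(t))$, and
otherwise by the first $\sigma_i(t)$ such that
$\norm{\sigma_i(t)-v(t)}\le2d(v(t),\Gamma(t,Y(t)))$. This puts a factor $2$
in \eqref{eq:near}, and the proof goes through with $K=8^p\max(1,C_0,C)$. The
values must still be bounded, by $(i)$, so the unbounded Lipschitz
coefficients of \cite{dpf} are not covered.
\end{rem}

\end{document}
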